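\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\QED}{{\hfill$\Box$\medskip}}
\newcommand{\MinVol}{{\rm MinVol}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\cT}{{\cal T}}

\begin{document}
\begin{center}
{\Large \bf The minimal volume of simply connected manifolds\\ away from small primes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}
\begin{abstract}
Let $M$ be a closed simply connected smooth manifold of dimension $n\geq 11$ with vanishing Pontryagin numbers. We prove that, after inverting the primes less than $n$, $M$ is tangentially homotopy equivalent to a manifold which collapses with sectional curvature bounded below, and which has zero minimal volume if $\chi(M)=0$. We also prove that the rational homotopy type of a closed simply connected manifold of such a dimension contains a manifold of zero minimal volume if and only if the Euler characteristic and the signature vanish.
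\end{abstract}

\section{Introduction}

How small can the volume of a closed manifold be if its curvature is kept under control? For surfaces the Gauss-Bonnet formula settles the matter. In higher dimensions the answer depends on which curvature is controlled, and how. Writing $K_g$ for the sectional curvature, one considers, after Gromov \cite{Gromov}, the invariants
$$\MinVol(M)=\inf\{\Vol(M,g): |K_g|\leq 1\},$$
$$\Vol_K(M)=\inf\{\Vol(M,g): K_g\geq -1\}.$$
By Chern-Weil theory, $\MinVol(M)=0$ forces the Euler characteristic and the Pontryagin numbers to vanish.

If only the scalar curvature is bounded below, the infimum of the volume is zero exactly when the Yamabe invariant is non-negative. Petean \cite{Petean} proved that this is the case for every simply connected manifold of dimension at least five. In dimension four it is not, by the work of LeBrun \cite{LeBrun}.

Paternain and Petean \cite[Question 1]{PP2} asked whether Petean's theorem holds for the sectional curvature, that is, whether $\Vol_K(M)=0$ for all simply connected $M$ of dimension at least five. They also suggested that $\MinVol(M)=0$ when the dimension is odd or the characteristic numbers vanish. The main tool for such questions is a {\it $\cT$-structure}, a family of commuting local torus actions. A manifold with a $\cT$-structure has $\Vol_K=0$ and zero minimal entropy \cite{PP1}. If the structure is {\it polarized}, then $\MinVol=0$, by a theorem of Cheeger and Gromov \cite{CG}.

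Paternain and Petean found $\cT$-structures on all simply connected 5-manifolds \cite{PP1}, and a manifold with $\Vol_K=0$ in every spin cobordism class \cite{PP2}. Tan proved that the minimal volume vanishes for a class of highly connected manifolds (see \cite{PP2}). These results concern either a restricted class of homotopy types or a cobordism class, which forgets the homotopy type. We will be concerned with arbitrary simply connected homotopy types.

We will prove:

\begin{theorem}: Let $M$ be a closed simply connected smooth manifold of dimension $n\geq 11$ whose Pontryagin numbers vanish. There are a closed simply connected smooth manifold $M'$ and a map $f:M'\to M$ such that:

(a) $f$ induces isomorphisms of homology and homotopy groups after inverting the primes less than $n$, and $f^*TM$ is stably isomorphic to $TM'$;

(b) $M'$ has a $\cT$-structure, so $\Vol_K(M')=0$ and the minimal entropy of $M'$ is zero;

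(c) if $\chi(M)=0$ the structure is polarized, so $\MinVol(M')=0$.
\end{theorem}

The hypothesis on Pontryagin numbers is empty unless 4 divides $n$, and in odd dimensions $\chi(M)=0$ as well. Both conditions are necessary for (a) and (c). For rational homotopy types we get a complete answer:

\begin{corollary}: Let $M$ be a closed simply connected smooth manifold of dimension $n\geq 11$. The rational homotopy type of $M$ contains a closed simply connected manifold of zero minimal volume if and only if the Euler characteristic and the signature of $M$ vanish. If the signature vanishes, it contains one with $\Vol_K=0$.
\end{corollary}

So the Euler characteristic and the signature are the only obstructions to collapse with bounded curvature that rational homotopy theory can provide in these dimensions. We do not prove that $M$ itself collapses. The original questions are answered here only up to the equivalence in (a).

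As in \cite{GL} and \cite{Petean}, the proof has a cobordism step and a surgery step. The difference is that the cobordism must now remember the homotopy type of $M$. In Section 2 we use the free loop space to show that a multiple of $M$ is cobordant, over $M$, to a circle bundle. In Section 3 we show that surgeries up to the middle dimension on a circle bundle produce a manifold with a $\cT$-structure.

\section{Cobordism to circle bundles}

This section is devoted to Theorem 2. Its rational form is close to Goodwillie's theorem \cite{G1} that the periodic equivariant homology of the free loop space of a simply connected space is rationally that of a point. We need a version which keeps track of normal bundles and of primes.

Let $B\to B_0$ be a fibration over a connected space and let $\xi$ be a stable vector bundle over $B_0$. Denote by $\Omega_n(B)$ the cobordism group of closed $n$-manifolds with a map to $B$ and an isomorphism of the stable normal bundle with the pull-back of $\xi$. Define $\Omega_n(B_0)$ in the same way. These are the homotopy groups of the corresponding Thom spectra.

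We recall two facts. For a space $F$, let $LF$ be its free loop space and let $\tS F$ be the homotopy fiber of $\Sigma^\infty F_+\to\Sigma^\infty S^0$. No base point is needed for this, but if $F$ has one then $\tS F\simeq\Sigma^\infty F$.

First, a homotopy functor $G$ from spaces to spectra has natural Taylor approximations $G\to P_wG$ \cite{G3}. The functor $\tS$ is linear, so $P_w\tS=\tS$ for $w\geq 1$. For $G(F)=\tS LF$ and $F$ pointed and simply connected, Arone \cite{Arone} (see also \cite{AK}) showed that the tower converges and that its $u$-th layer is
\begin{equation}\label{layer}
\big(D((S^1)^u/\Delta)\wedge F^{\wedge u}\big)_{h\Sigma_u}.
\end{equation}
Here $D$ is the Spanier-Whitehead dual and $\Delta$ is the fat diagonal, and the identification is compatible with the rotations of $S^1$. The spectrum (\ref{layer}) is $(u-1)$-connected. Hence the fiber of $\tS LF\to P_w(\tS L)(F)$ is $w$-connected.

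Second, a spectrum $Z$ with a circle action has a natural norm map $\Sigma Z_{hS^1}\to Z^{hS^1}$, whose composition with $Z^{hS^1}\to Z$ is the circle transfer. The norm is an equivalence for induced spectra $S^1_+\wedge Z'$, and therefore for their finite extensions and retracts \cite[Section I.4]{NS}.

\begin{theorem}: Suppose that the fibers of $B\to B_0$ are simply connected, and that $x\in\Omega_n(B)$, $n\geq 2$, maps to zero in $\Omega_n(B_0)$. Then there is a positive integer $d$, all of whose prime factors are less than $n$, such that $dx$ is represented by a connected manifold with a free circle action.
\end{theorem}

Proof: Let $\Lambda={\bf Z}[1/(n-1)!]$ and denote localization by a subscript $\Lambda$. Put $H(F)=P_{n-1}(\tS L)(F)_\Lambda$. This spectrum has a natural circle action.

Let $F$ be simply connected. For $u\leq n-1$ the order of $\Sigma_u$ is a unit in $\Lambda$, so the localization of (\ref{layer}) is an equivariant retract of $(D((S^1)^u/\Delta)\wedge F^{\wedge u})_\Lambda$. The circle acts freely on $(S^1)^u/\Delta$ away from the base point, so this last spectrum is a finite extension of induced spectra. It follows that the norm of $H(F)$ is an equivalence.

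The constant loops are fixed by the circle, so they give a map
$$\tS F\longrightarrow H(F)^{hS^1}\simeq\Sigma H(F)_{hS^1}.$$
Evaluation of loops at $1\in S^1$ gives $H(F)\to(\tS F)_\Lambda$, because $\tS$ is linear. The composition
\begin{equation}\label{section}
\tS F\longrightarrow\Sigma H(F)_{hS^1}\longrightarrow H(F)\longrightarrow(\tS F)_\Lambda,
\end{equation}
with the transfer in the middle, is the localization map. All these maps are natural in the unpointed space $F$.

We may therefore apply (\ref{section}) to the fibers of $B\to B_0$, smash with the sphere bundle of $\xi$, and take the homotopy colimit over $B_0$. From $\tS F$ we obtain the fiber of the map of Thom spectra, and $x$ lifts to it by hypothesis. The map
$$\Sigma\big((\tS LF)_\Lambda\big)_{hS^1}\longrightarrow\Sigma H(F)_{hS^1}$$
has $n$-connected fiber. The same holds after taking the colimit, so there it is onto on $\pi_n$. Let $\cal L$ be the space of those loops in $B$ which lie in a fiber. We have shown that $x\otimes 1$ is in the image of the homomorphism
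$$\Omega_{n-1}({\cal L}_{hS^1})\otimes\Lambda\longrightarrow\Omega_n(B)\otimes\Lambda$$
given by transfer and evaluation.

A manifold $Q$ over ${\cal L}_{hS^1}$ carries a principal circle bundle $N\to Q$ with an equivariant map $N\to{\cal L}$, and the homomorphism sends the class of $Q$ to the class of $N$. The space ${\cal L}_{hS^1}$ is connected, so by taking connected sums we can make $Q$ connected. Clearing denominators finishes the proof.

\QED

\section{Surgery and $\cT$-structures}

In this section we prove:

\begin{theorem}: Let $N$ be a closed connected manifold of dimension $n\geq 11$ with a free circle action. Let $M$ be obtained from $N$ by a sequence of surgeries on spheres of dimensions between $1$ and $n/2$. Then $M$ has a $\cT$-structure, which can be taken polarized if $\chi(M)=0$.
\end{theorem}

Paternain and Petean \cite[Section 5]{PP1} treated surgery on spheres which are completely transversal to a given structure. A general sphere meets some orbits several times and passes through regions where different circles act. Lemma 1 deals with both difficulties.

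A {\it system of $r$ circles} on a closed manifold $N$ consists of smooth functions $\beta_1,\dots,\beta_r\geq 0$ without common zeros, and a circle action on each $U_i=\{\beta_i>0\}$, non-trivial on every component. We require that the $i$-th action preserve every $\beta_j$ on $U_i$, and that the actions commute on overlaps. This is a $\cT$-structure. For each set $I$ of indices, the torus $T^I$ acts on $U_I=\bigcap_{i\in I}U_i$. The system is {\it polarized} if the orbits of $T^I$ have constant positive dimension on each component of $U_I$. It is {\it free} if every $T^I$ acts freely.

We can {\it shrink} a system by composing the $\beta_i$ with a non-negative function which vanishes only on a short interval $[0,\delta]$. After this, the $i$-th action is defined near the support $C_i$ of $\beta_i$. Put $I(x)=\{i:x\in C_i\}$ and call $T^{I(x)}x$ the {\it orbit} of $x$. An object is {\it invariant} if the $i$-th action preserves it near $C_i$, for every $i$. A thin $T^{I(x)}$-invariant neighborhood of the orbit of $x$ misses the other sets $C_j$. Averaging on such neighborhoods gives invariant cut-off functions, partitions of unity and metrics.

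We will use Gromov's theorem on directed embeddings \cite[Theorem 4.5.1]{EM}: {\it let $V$ be an open manifold embedded in $N$, and let $\cal A$ be an open set of $(\dim V)$-planes in $TN$. If the tangent planes of $V$ can be deformed into $\cal A$ without moving their base points, then the embedding is isotopic to one whose tangent planes lie in $\cal A$.}

We say that a compact manifold has a {\it spine} of dimension $d$ if it is a regular neighborhood of a $d$-dimensional complex. We write $z$ for the coordinate on $D^2\subset{\bf C}$, and $A=\{1/2\leq|z|\leq 1\}$.

\begin{lemma}: Let $N^n$ have a free system of $r$ circles, and let $P\times D^2\times D^r\subset N$ be an embedding, with $P$ compact of dimension $n-r-2$. After an isotopy of the embedding, $N$ has a polarized system in which only one circle acts near $P\times A\times D^r$, and it acts there by rotating $A$. If $P$ has a spine of dimension $d$ and $2d+2\leq n$, this system can be taken free, with $r+1$ circles.
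\end{lemma}

Proof: Shrink the system, and let $X_i$ be the generator of the $i$-th action. We identify $P$ with $P\times0\times0$, and let $V$ be an open thickening of $P\times D^2\times 0$ of the same dimension.

\medskip
{\it Step 1. We make $V$ nowhere tangent to the orbits.} Let $e_1,\dots,e_r$ be the coordinate fields of $D^r$. Over $P\cap C_i$ choose a generic homotopy of vector fields $X_i^t$ from $e_i$ to $X_i$. Linear dependence of at most $r$ vectors has codimension at least $n-r+1>\dim P+1$. Hence the vectors $X_i^t(x)$, $i\in I(x)$, are independent for all $x$ and $t$.

By a partition of unity there are endomorphisms $a_t$ of $TN|_P$ with $a_tX_i^t=\partial_tX_i^t$ on $C_i$. Integrating them gives automorphisms $g_t$, with $g_0$ the identity and $g_1e_i=X_i$ on $C_i$. The planes $g_1(TV)$ meet the tangent spaces of the orbits only in zero. This is an open condition, because the $C_i$ are closed. We can take $V$ as close to $P$ as we like, so Gromov's theorem applies. After an isotopy, no non-zero vector tangent to $V$ is tangent to an orbit.

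\medskip
{\it Step 2. If $2d+2\leq n$, we arrange that no orbit meets $P$ twice.} Choose small generic constants $t_i$ and let
$$C_i'=\{\beta_i+t_i\geq\beta_j+t_j\ \mbox{ for all } j\}\subset U_i.$$
These sets cover $N$. By Sard's theorem, $\bigcap_{i\in I}C_i'$ lies in a submanifold of codimension $|I|-1$. So the pairs $(x,tx)$, with $x$ in this intersection and $t\in T^I$, form a set of dimension at most $n+1$ in $N\times N$.

Since $2d+(n+1)<2n$, after a $C^1$-small isotopy no two distinct points of the spine form such a pair. Pairs of nearby points are excluded by Step 1. Now replace $\beta_i$ by a function of $\beta_1,\dots,\beta_r$ which is positive on $C_i'$ and supported very close to it, and shrink $P$ towards its spine. By compactness, no orbit meets $P$ twice. We will call this the {\it embedded case}.

\medskip
{\it Step 3. We put $P$ in an invariant immersed submanifold of codimension two.} Near a point $x\in P$, Step 1 says that $V$ embeds in the quotient by $T^{I(x)}$. So a function on $V$ supported near $x$ extends to a neighborhood of $P$, with support near $x$, so as to be killed by the $X_i$, $i\in I(x)$. Applying this to the products of $z$ with a partition of unity, we get a complex function $\phi$ near $P$ which equals $z$ on $V$ and satisfies $X_i\phi=0$ near $C_i$.

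The set $\widehat P=\{(x,t):x\in P,\ t\in T^{I(x)}\}\subset P\times T^r$ is compact, and the map $e(x,t)=tx$ is locally injective on it by Step 1. Take small balls of a fixed radius around the points $e(p)$, for an invariant metric, and glue those which come from nearby points $p\in\widehat P$. This gives an $n$-manifold $\widehat N\supset\widehat P$ and a local diffeomorphism $e:\widehat N\to N$. The germs $\phi\circ t^{-1}$ at the points $(x,t)$ fit together to a submersion $\Phi:\widehat N\to{\bf C}$.

After we shrink the system once more, its circles lift to $\widehat N$ and preserve $\Phi$. Then $\Sigma=\Phi^{-1}(0)$ is an invariant submanifold containing $P$. In the embedded case we can take $e$ injective. From now on we work in a compact invariant neighborhood of the orbits of $P$ in $\widehat N$, which we may make smaller at each stage.

\medskip
{\it Step 4. We put the self-intersections of $\Sigma$ in normal form.} Distinct points of $\widehat N$ with the same image lie on distinct orbits, since the system is free. So invariant functions on $\widehat N$ take independent values at such points. By Sard's theorem, after subtracting from $\Phi$ a small invariant function, the immersion $e|_\Sigma$ is self-transverse. We move $P$ slightly inside $V$ to keep it in $\Sigma$.

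Where exactly $k$ branches of $\Sigma$ meet, $\Phi$ gives $k$ independent complex functions $z_1,\dots,z_k$ on $N$, one for each branch. There is an invariant metric such that, near every such point and for every $k\geq1$, it has the form
$$g_0(w)+|dz_1|^2+\dots+|dz_k|^2$$
in coordinates $(w,z_1,\dots,z_k)$. We construct it by descending induction on $k$. Suppose that an invariant metric has this form near the points with more than $k$ branches. Let $w$ be the nearest point projection to the $k$-fold locus, and near that locus replace the metric by the displayed product, patching with an invariant cut-off function. This changes nothing near the points with more branches.

Call a function on $N$ or on $\Sigma$ {\it flat} if in these coordinates it depends only on $w$. The same induction, replacing a function by its composition with $w$, shows that every function can be uniformly approximated by flat ones, which are invariant if the given function is. After shrinking, we may thus assume that the $\beta_i$ are flat.

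The metric gives an invariant tubular neighborhood of $\Sigma$, with normal coordinate $z=\Phi$. The rotation of $z$ commutes with the old circles. The rotations belonging to different branches commute with each other.

\medskip
{\it Step 5. We change the system.} Choose finitely many flat invariant functions $b_\alpha\geq 0$ on $\Sigma$, with $\sum b_\alpha>1$ on $P$, such that $e$ is injective near the support of each. In the embedded case one function is enough. Choose also a flat function $b_0\geq0$ on $\Sigma$, not necessarily invariant, with $b_0>1$ on $P$. We take it supported in $\{\sum b_\alpha>1\}$, and so close to $P$ that $e$ is injective near its support.

Let $\epsilon$ be so small that all the functions chosen are flat within distance $4\epsilon$ of the relevant loci. Let $\eta_0,\eta\geq0$ be functions of $|z|$ supported in $(0,2\epsilon)$, with $\eta_0=1$ near $[\epsilon/2,\epsilon]$ and $\eta=1$ on the support of $\eta_0$. The functions $\gamma_\alpha=b_\alpha\eta$ and $\gamma_0=b_0\eta_0$ may be regarded as functions on $N$. Fix a smooth function $\kappa$, positive on $[0,1)$ and zero on $[1,\infty)$.

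Add to the system the rotation of $z$ on each set $\{\gamma_\alpha>0\}$, and replace $\beta_i$ by $\beta_i\,\kappa(\sum\gamma_\alpha)$. By flatness and invariance this is again a system of circles. At any point, the old circles present and the rotations of the distinct branches present generate a torus which acts freely. Indeed, each $z_l$ is non-zero there and is preserved by all these circles except its own rotation. So the system is polarized, and in the embedded case it is free and has $r+1$ circles.

In the general case we also add the rotation of $z$ on $\{\gamma_0>0\}$, where no old circle remains, and we replace $\gamma_\alpha$ by $\gamma_\alpha\,\kappa(\gamma_0)$. In both cases only one circle now acts near $P\times\{\epsilon/2\leq|z|\leq\epsilon\}$.

Finally, take for $P\times D^r$ a thin tubular neighborhood of $P$ in $\Sigma$, and for $D^2$ the normal disc of radius $\epsilon$. Since $\Phi$ is a normal coordinate for $P$ in $V$, this induces the original framing of $P$ up to homotopy. So the new embedding is isotopic to the given one.

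\QED

Each use of Lemma 1 adds a circle, and each circle costs one codimension in the next use. To keep their number down we will treat two indices of handles at a time.

\begin{lemma}: Let $X$ be obtained from $N^n\times[0,1]$ by attaching handles of indices $j$ and $j+1$, and let $1\leq c\leq n-j-1$. Then $X$ is obtained by attaching a product $Q\times D^c$ along $P\times D^c\subset N$, where $P\subset\partial Q$ has a spine of dimension at most $j$, and $Q$ is built from $P\times[0,1]$ with handles of the same indices.
\end{lemma}

Proof: Write each $j$-handle as $D^j\times D^{n+1-j-c}\times D^c$. By transversality we can assume that the attaching tubes $S^j\times D^{n-j-c}\times D^c$ of the $(j+1)$-handles cross it in products of $D^j$ with disjoint discs $D^{n-j-c}\times D^c$ in its belt sphere. Since $n-j-c\geq 1$, the disc theorem lets us isotope these discs to products of discs in $\partial D^{n+1-j-c}$ with $D^c$, preserving the last factor.

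Now all the handles, and all the attaching maps between them, are products with $D^c$. Let $Q$ be the union of the other factors. Its attaching region $P$ consists of thickened $(j-1)$-spheres and thickened punctured $j$-spheres, and it collapses to a complex of dimension at most $j$.

\QED

Proof of Theorem 3: Let $m=[n/2]$. We use $n\geq 11$ only through the inequality
\begin{equation}\label{count}
\lceil m/2\rceil+3\leq n-m.
\end{equation}
The trace $X$ of the surgeries has handles of indices between $2$ and $m+1$. We will cut pieces off $X$, keeping a free system of $r$ circles on the incoming boundary, which we continue to call $N$. At first $r=1$. We will always have $r\leq\lceil m/2\rceil+1$, so $r+2\leq n-m$ by (\ref{count}).

\medskip
{\it Raising the indices.} Suppose that all the handles have index at least $j$, where $j\leq m-1$. Consider those of index $j$, together with those of index $j+1$ if $j+1\leq m-1$. By Lemma 2 they form a product $Q\times D^2\times D^r$ attached along $P\times D^2\times D^r$, and the embedded case of Lemma 1 applies.

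We attach only $Q\times A\times D^r$. The rotation of $A$ extends freely over it, so the new boundary has a free system of $r+1$ circles. The part left over is $Q\times\{|z|\leq1/2\}\times D^r$. It contributes to the rest of $X$ one handle of index $i+2$ for each handle of index $i$ in $Q$, and $i+2\leq m+1$.

After $\lceil(m-2)/2\rceil$ such steps, only handles of indices $m$ and $m+1$ remain, and $r=\lceil m/2\rceil$.

\medskip
{\it The handles of index $m$.} Let $N_1$ be the result of the surgeries on the $(m-1)$-spheres, and let $g$ be their number. Since $2(m-1)+2\leq n$, we can apply the same construction to them. We attach $g$ pieces $D^m\times S^1\times D^{n-m}$ and obtain a manifold $N'$ with a free system of $\lceil m/2\rceil+1$ circles.

The $(m+2)$-handles left over lead from $N'$ to $N_1$. The attaching sphere of each meets a sphere $0\times\{\theta\}\times S^{n-m-1}$ transversally in one point, and both spheres have trivial normal bundle. Therefore $N'$ is the connected sum of $N_1$ with $g$ copies of $S^{m+1}\times S^{n-m-1}$. We can take these sums away from the attaching spheres of the $(m+1)$-handles. Hence $M$ is obtained from $N'$ by surgery on {\it disjoint} spheres of dimensions $m$ and $n-m-1\leq m$.

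\medskip
{\it The last surgeries.} By (\ref{count}), Lemma 1 applies to the union of these spheres. Let $S^k\times D^q$, $q=n-k$, be the tube around one of them. Inside $D^q$ we now have a standard solid torus, such that only the rotation $\rho$ of $S^1$ acts near $S^k\times S^1\times D^{q-1}$.

In the unit sphere $S^n\subset{\bf R}^{k+1}\oplus{\bf R}^{q-1}\oplus{\bf R}$ consider the product of spheres $G=S^k\times S^{q-2}\times0$. Let $G\times D^2$ be an $SO(k+1)\times SO(q-1)$-invariant tubular neighborhood of $G$, and let $Z$ be the closure of its complement. The surgery amounts to replacing $S^k\times S^1\times D^{q-1}$ by $Z$, with $S^1$ glued to $\partial D^2$. To see this, note that $D^q$ minus the solid torus is $S^{q-2}\times D^2$ minus a ball. So the replacement turns $S^k\times D^q$ into $S^n$ minus an invariant tube around a principal orbit of $SO(k+1)$. This is $D^{k+1}\times S^{q-1}$, with its standard boundary.

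Extend $\rho$ to a collar of $\partial Z$ as the rotation around $G$. Every circle in $SO(k+1)\times SO(q-1)$ acts on $Z$ and commutes with $\rho$. Using one of them on the rest of $Z$ gives a $\cT$-structure on $M$.

Suppose that $n$ is odd. Then one of ${\bf R}^{k+1}$ and ${\bf R}^{q-1}$ has even dimension. Call it $E$, and note that $E^\perp$ also has even dimension. Let $\sigma$ and $\sigma'$ be the actions by complex scalars on $E$ and on $E^\perp$. The action $\sigma$ is free on $Z$ except on the unit sphere of $E^\perp$, which lies in the interior of $Z$. Use $\rho$ near $\partial Z$, $\sigma'$ near that sphere, and $\sigma$ outside smaller neighborhoods of the two. The actions on the overlaps are free, so the structure is polarized.

Suppose finally that $n=2m$ and $\chi(M)=0$. We have $\chi(N')=0$, since the vector field $\sum\beta_iX_i$ of a free system has no zeros. So there are as many $(m-1)$-spheres as $m$-spheres. By Asimov's fundamental lemma \cite{Asimov}, two surgeries on disjoint spheres $S^{m-1}$ and $S^m$ in a connected manifold have the same effect as one round surgery, which replaces $S^1\times S^{m-1}\times D^m$ by $S^1\times D^m\times S^{m-1}$. Thus $M$ comes from $N'$ by round surgeries on disjoint framed copies of $Y=S^1\times S^{m-1}$.

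We apply Lemma 1 to these, instead of to the spheres. Each gives a region $Y\times S^1\times D^{m-1}$ on which only the rotation $\rho$ of the middle factor acts. The rotation $\sigma$ of the circle factor of $Y$ commutes with $\rho$, and together they act freely. Add $\sigma$ over the disc of radius $1/2$ in $D^{m-1}$, and remove $\rho$ over the disc of radius $1/4$. Do the round surgery on a parallel copy of $Y$ in this inner region. The action $\sigma$ extends freely over the new piece, and the structure on $M$ is polarized.

\QED

\section{Proof of Theorem 1 and final remarks}

We need the simply connected case of surgery with coefficients \cite{Anderson,TW}. For $\Lambda={\bf Q}$ it is the argument of Sullivan \cite{Sullivan} and Barge \cite{Barge}. By a normal map $f:N\to M$ we mean a map with an isomorphism between the stable normal bundle of $N$ and the pull-back of a bundle over $M$.

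\begin{theorem}: Let $\Lambda\subset{\bf Q}$ be a subring containing $1/2$. Let $f:N\to M$ be a normal map of closed connected oriented $n$-manifolds, $n\geq5$, whose degree is a unit in $\Lambda$, with $M$ simply connected. If $4$ divides $n$, assume that the intersection form on the kernel of $H_{n/2}(N;{\bf Q})\to H_{n/2}(M;{\bf Q})$ is zero in the Witt group of $\bf Q$. Then surgeries on spheres of dimensions between $1$ and $n/2$ change $f$ into a normal map $M'\to M$, with $M'$ simply connected, which is an isomorphism on $H_*(\,\cdot\,;\Lambda)$.
\end{theorem}

Here the obstruction group $L_n(\Lambda)$ vanishes unless 4 divides $n$. In that case it is the Witt group of $\Lambda$, which injects into that of $\bf Q$.

The condition on the kernel holds if $N$ and $M$ have signature zero. Their intersection forms are then unimodular of signature zero, hence hyperbolic over $\bf Q$. And the form of $N$ is the orthogonal sum of the form on the kernel and a multiple of the form of $M$.

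\medskip
We can now prove Theorem 1. Let $B_0=BSpin$ if $M$ is spin, and $B_0=BSO$ otherwise. Turn the classifying map of the normal bundle into a fibration $B\to B_0$, with $B\simeq M$. Its fiber is simply connected, because $\pi_2(M)\to\pi_2(B_0)$ is onto.

The Pontryagin numbers detect $\Omega_n(B_0)$ modulo torsion, and this group has no odd torsion \cite{Stong}. So a power of $2$ times the class $[M]\in\Omega_n(B)$ maps to zero in $\Omega_n(B_0)$. By Theorem 2 there is a normal map $N\to M$, for the normal bundle of $M$, such that $N$ is connected and has a free circle action, and the degree is a unit in $\Lambda={\bf Z}[1/(n-1)!]$.

The signature of $N$ vanishes because $N$ bounds a disc bundle, and that of $M$ vanishes by the signature theorem. Theorem 4 now gives $f:M'\to M$. Both manifolds are simply connected, so $f$ is also an isomorphism on homotopy groups tensored with $\Lambda$. This proves (a). Since $\chi(M')=\chi(M)$, statements (b) and (c) follow from Theorem 3 and the results of \cite{PP1} and \cite{CG} recalled in the introduction.

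\QED

Proof of Corollary 1: The conditions are necessary by Chern-Weil theory and the signature theorem, since both are conditions on the rational cohomology ring.

Conversely, suppose that $M$ has signature zero. Take $B=M$, with $B_0$ a point and $\xi$ trivial. Then $\Omega_n(B)\otimes{\bf Q}=H_n(M;{\bf Q})$, so there is a framed manifold mapping to $M$ with non-zero degree. Subtract the same framed manifold with a constant map. This gives a class $x$ of non-zero degree which maps to zero in $\Omega_n(B_0)$. Now apply Theorem 2, Theorem 4 with $\Lambda={\bf Q}$, and Theorem 3, as before.

\QED

\noindent
{\it Remark}: The argument also applies to some manifolds without changing them. Fix a fibration $B\to BO$, with $B$ simply connected and with finitely generated homotopy groups. By Theorem 2, the group of classes in $\Omega_n(B)$ with vanishing Pontryagin numbers has a subgroup of finite index consisting of classes of connected circle bundles $N$. Suppose that the class of $M$ lies in this subgroup and that $M\to B$ is $[n/2]$-connected. Surgery below the middle dimension on the cobordism, followed by cancellation of handles as in \cite{GL}, shows that $M$ and $N$ satisfy the hypothesis of Theorem 3. So for $n\geq11$ the manifold $M$ itself has a $\cT$-structure, polarized if $\chi(M)=0$.

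\vspace{.3cm}

\noindent
{\it Remark}: The odd primes less than $n$ enter only through the norm map in Theorem 2. A configuration of $p$ points on the circle can be invariant under a rotation of order $p$, and the norm of the layer (\ref{layer}) with $u=p$ is then in general not an equivalence at $p$. We do not know whether this torsion can obstruct the collapse of a simply connected manifold. Apart from the small primes, our results leave aside the dimensions $n\leq 10$, and the vanishing of $\Vol_K$ when some Pontryagin number is non-zero.

\end{document}
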